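\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{main}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Time-Reversal of Coalescing Diffusive Flows\\ by the Reflection Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bell showed that reversing time in a coalescing diffusive flow on the circle,
with drift $b$ and diffusivity $a$, produces the flow with drift $-b+a'/2$ and
diffusivity $a$. We give a short proof under the same hypotheses, which allow
coefficients that are merely measurable in time. A change of variable
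identifies the reversed one-point motion, and an exact reflection identity
then identifies the two-point motion. The proof uses no discrete
approximation, no small-time expansion and no convergence of flows.
\end{abstract}

\noindent\textbf{\textit{Keywords---}} Coalescing Flow, Arratia Flow,
Time-Reversal, Siegmund Duality, Reflection Principle

\section{Introduction}

This paper gives a new proof of the main theorem of Bell \cite{Bell} on
inhomogeneous coalescing flows in one dimension.

The study of coalescing Brownian motions and their duals goes back to Arratia
\cite{A} and to T\'oth and Werner \cite{TW}. Norris and Turner \cite{NT}
realized the coalescing Brownian flow on the circle in a space of weak flows,
where time is reversed by inverting every map, and showed that its law is
invariant under this operation. Bell replaced the Brownian motions by
diffusions with drift $b(t,x)$ and diffusivity $a(t,x)$. Here $a$ and $b$ are
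measurable and have period $1$ in $x$, and $a$ is positive and bounded away
from zero. Write $\mu_A^{a,b}$ for the law of this flow and $a'$ for
$\partial a/\partial x$. Bell's theorem is as follows.

\begin{mainthm}
Suppose that, on each compact time interval, $a$, $b$ and $a'$ are bounded and
uniformly Lipschitz in space. Then time-reversal maps $\mu_A^{a,b}$ to
$\mu_A^{a^\nu,b^\nu}$, where
\begin{equation}\label{dual}
a^\nu(t,x)=a(-t,x),\qquad b^\nu(t,x)=-b(-t,x)+\tfrac12a'(-t,x).
\end{equation}
\end{mainthm}

The formula for $b^\nu$ says that the Stratonovich drift $b-a'/4$ changes
sign. In a coordinate that makes the noise additive, the two diffusions then
solve one ordinary integral equation in opposite directions, so they cannot
cross. This identifies a single reversed path. For two paths, we compare the
two-point distribution function of the reversed flow with that of the proposed
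answer. By monotonicity their difference vanishes outside a strip. By the
reflection principle a certain signed sum of its values is zero. Only one term
of that sum lies in the strip, so the difference vanishes everywhere.

Bell gives two proofs, each about eighteen pages long. One establishes weak
convergence of disturbance flows and reverses those. The other expands the
moments of small reversed increments when the coefficients are Lipschitz in
time, and then removes that assumption by a compactness argument in the space
of flows. We know of no other proof of the full statement. The Brownian
duality on the circle is also proved, through random walks, by Zhou \cite{Z}.
On the line, constant diffusivity with time-independent drift is treated by
Dorogovtsev, Riabov and Schmalfu{\ss} \cite{DRS} and by Riabov \cite{R}, who
also characterizes the finite-point motions of the dual of a time-homogeneous
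flow by an interlacing relation. Kunita \cite{K} finds the reversed drift for
flows of homeomorphisms. Yu \cite{Y} extends this to coalescing flows driven
by white noise, under a continuity condition on the covariance that excludes
the flows considered here.

The paper is arranged as follows. Section \ref{Finite} introduces finite
families of coalescing diffusions and proves the reflection identity. Section
\ref{Flows} recalls the definition of the flow and checks that its paths form
such families. Section \ref{Reversal} defines time-reversal and states the
theorem, and Section \ref{Proof} proves it.

Both of our tools are classical. Proposition \ref{onepoint} is an instance of
Siegmund duality \cite{S}. Proving such dualities pathwise goes back to
Clifford and Sudbury \cite{CS}, the change of variable is Lamperti's, and
passing non-crossing to the limit from smooth coefficients is also the method
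of \cite{Y}. Proposition \ref{reflection} is the path-switching argument of
Karlin and McGregor \cite{KM}, used on the circle by Hobson and Werner
\cite{HW}. The closest precedent for our use of it is on the line. There Warren
\cite{W} expressed the joint distribution function of coalescing Brownian
motions through one-point distribution functions, and Assiotis, O'Connell and
Warren \cite{AOW} extended this to diffusions in their study of Siegmund duals.
Our contribution is the cancellation argument of Proposition \ref{twopoint} and
the resulting short route to the theorem. From \cite{Bell} we take only the
definition and existence of the flows, which the statement presupposes.
Otherwise we use textbook It\^o calculus and three deterministic properties of
the state space from \cite{NT}, each stated below.

\section{Finite Collections of Coalescing Diffusions}\label{Finite}

Call a pair of measurable functions $a:\RR^2\to(0,\infty)$ and $b:\RR^2\to\RR$
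\emph{admissible} if both have period $1$ in space and if, on each compact time
interval, $a$, $1/a$ and $b$ are bounded and $a$ and $b$ are uniformly
Lipschitz in space. Put $\sigma=\sqrt a$. The equation
\begin{equation}\label{SDE}
dX_r=b(r,X_r)\,dr+\sigma(r,X_r)\,dW_r,\qquad X_s=x,
\end{equation}
has a pathwise unique strong solution $X^{s,x}$, which is strong Markov and has
finite moments \cite[Chapters 5 and 6]{SV}. Let $\tilde X$ solve the equation
for a second admissible pair, with the same $W$. It\^o's isometry and
Gronwall's inequality give the usual bound
\begin{equation}\label{stable}
\EE\big|\tilde X^{s,\tilde x}_t-X^{s,x}_t\big|^2\le
C|\tilde x-x|^2+C\int_s^t\sup_z\big(|\tilde b-b|^2+|\tilde\sigma-\sigma|^2\big)(r,z)\,dr,
\end{equation}
where $C$ depends only on $t-s$ and the Lipschitz constants of $b$ and
$\sigma$.

Two paths \emph{meet} when their difference is an integer. Given points
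$e_j=(s_j,x_j)$ with $s_1\le\dots\le s_n$, take independent solutions $X^j$ of
\eqref{SDE} started from them. Let $Z^1=X^1$. Let $Z^j$ follow $X^j$ until it
first meets one of $Z^1,\dots,Z^{j-1}$, and from then on copy the increments of
that path. Processes with the joint law of $Z^1,\dots,Z^n$ are called
\emph{coalescing diffusions} from $e_1,\dots,e_n$.

\begin{prop}\label{reflection}
Let $(U,V)$ be the positions at time $t>s$ of coalescing diffusions from
$(s,x)$ and $(s,x')$, and let $(U_0,V_0)$ be those of independent diffusions
from the same points. If $K:\RR^2\to\RR$ is measurable, grows at most linearly
and satisfies $K(u+1,v-1)=K(u,v)$, then
\[
\EE K(U,V)-\EE K(V,U)=\EE K(U_0,V_0)-\EE K(V_0,U_0).
\]
\end{prop}

\begin{proof}
The function $S(u,v)=K(u,v)-K(v,u)$ changes sign under each reflection
$R_m(u,v)=(v+m,u-m)$, $m\in\ZZ$. Build both pairs from the same $X^1,X^2$, and
let $T$ be the first meeting time. On $\{T>t\}$ the pairs agree. On
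$\{T\le t,\ X^1_T-X^2_T=m\}$ the point $(U,V)$ is fixed by $R_m$, so
$S(U,V)=0$. On the same event, given the past up to $T$, the processes $X^1$
and $X^2+m$ continue independently with a common law, by periodicity and the
strong Markov property. So the conditional law of $(U_0,V_0)$ is invariant
under $R_m$, and $S(U_0,V_0)$ has conditional mean zero. Hence
$\EE S(U,V)=\EE S(U_0,V_0)$.
\end{proof}

\section{Coalescing Diffusive Flows}\label{Flows}

We use the notation of \cite{NT,Bell}. An element of $\DDD$ is a pair
$f=\{f^-,f^+\}$, the left- and right-continuous versions of a non-decreasing
map of $\RR$ with $f(x+1)=f(x)+1$. The space $C^\circ(\RR,\DDD)$ of continuous
weak flows consists of the families $\phi=(\phi_{ts}:s<t)$ in $\DDD$ such that
\begin{equation}\label{weak}
\phi^-_{ut}\circ\phi^-_{ts}\le\phi^-_{us}\le\phi^+_{us}\le
\phi^+_{ut}\circ\phi^+_{ts},\qquad s<t<u,
\end{equation}
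and such that $\phi_{ts}\to\mathrm{id}$ uniformly as $s\uparrow t$ or
$t\downarrow s$. It carries the metric of \cite{NT}. For $e=(s,x)$ put
$Z^e_s=x$ and $Z^e_t=\phi^+_{ts}(x)$ for $t>s$. It is shown in \cite{NT} that
\emph{each path $Z^e$ is continuous} and that \emph{the variables $Z^e_t$
generate the Borel $\sigma$-algebra}. The past and the future at time $t$ are
\[
\FFF_t=\sigma\big(\phi^+_{rs}(x):s<r\le t,\ x\in\RR\big),\qquad
\FFF^t=\sigma\big(\phi^+_{rs}(x):t\le s<r,\ x\in\RR\big).
\]

Let $(a,b)$ be admissible and let $T^{ee'}$ be the first time at which $Z^e$
and $Z^{e'}$ meet. The \emph{coalescing diffusive flow} $\mu^{a,b}_A$ is the law
on $C^\circ(\RR,\DDD)$ under which, for all $e=(s,x)$ and $e'$,
\begin{gather}
M^e_t=Z^e_t-x-\int_s^tb(r,Z^e_r)\,dr\quad
\text{is a local $(\FFF_t)$-martingale},\label{M1}\\
\langle M^e,M^{e'}\rangle_t=\int_{T^{ee'}\wedge t}^ta(r,Z^{e'}_r)\,dr.\label{M2}
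\end{gather}
Here $M^e=0$ before time $s$. In \cite[Theorem 3.1]{Bell} the second condition
is stated by giving the compensator of $Z^eZ^{e'}$, which is equivalent by
It\^o's product rule. The following standard argument unpacks the definition.
It also shows that \eqref{M1} and \eqref{M2} determine the law.

\begin{prop}\label{structure}
Under any law satisfying \eqref{M1} and \eqref{M2}, paths
$Z^{e_1},\dots,Z^{e_n}$ with $s_1\le\dots\le s_n$ are coalescing diffusions and
are independent of $\FFF_{s_1}$. In particular, $\FFF_t$ and $\FFF^t$ are
independent for every $t$.
\end{prop}

\begin{proof}
Write $j$ for $e_j$ in superscripts. By \eqref{M2} for the pairs $(i,i)$,
$(i,j)$, $(j,i)$ and $(j,j)$, the bracket $\langle M^i-M^j\rangle$ is constant
after $T^{ij}$, and hence so is $M^i-M^j$. Since $b$ is periodic and Lipschitz,
Gronwall's inequality shows that $Z^i-Z^j$ is constant after $T^{ij}$.

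Let $\tau_j=\min_{i<j}T^{ij}$, with $\tau_1=\infty$, and let
$I_j=(s_j,\tau_j]$. Take Brownian motions $B^j$, independent of each other and
of the flow, and set
\[
W^j_t=\int_{s_1}^t\frac{\one_{\{r\in I_j\}}}{\sigma(r,Z^j_r)}\,dM^j_r
+\int_{s_1}^t\one_{\{r\notin I_j\}}\,dB^j_r .
\]
Then $\langle W^i,W^j\rangle_t=\delta_{ij}(t-s_1)$ by \eqref{M2}. By L\'evy's
theorem, $(W^1,\dots,W^n)$ is a Brownian motion independent of $\FFF_{s_1}$. By
pathwise uniqueness, $Z^j$ agrees up to $\tau_j$ with the solution $X^j$ of
\eqref{SDE} from $e_j$ driven by $W^j$. After $\tau_j$ it copies the increments
of the path it has met. This is the construction of Section \ref{Finite}.
\end{proof}

We record one more observation. If $f$ is a random element of $\DDD$ and the
law of $f^+(x)$ is weakly continuous in $x$, then
\begin{equation}\label{nojump}
f^-(x)=f^+(x)\quad\text{almost surely, for each }x.
\end{equation}
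Indeed, $f^-(x)=\lim_nf^+(x-1/n)$ has the law of $f^+(x)$ and does not exceed
it. By \eqref{stable} and Proposition \ref{structure}, this applies to
$f=\phi_{ts}$ under $\mu_A^{a,b}$.

\section{Time Reversal}\label{Reversal}

The inverse of $f\in\DDD$ is the element $f^{-1}\in\DDD$ with
$(f^{-1})^+(y)=\inf\{x:f^-(x)>y\}$. Because $f^-$ is left-continuous,
\begin{equation}\label{inverse}
(f^{-1})^+(y)\ge x\iff f^-(x)\le y.
\end{equation}
The \emph{time-reversal} $\hat\phi$ of $\phi$ is defined by
$\hat\phi_{-s,-t}=(\phi_{ts})^{-1}$ for $s<t$. By \cite{NT}, \emph{the map
$\phi\mapsto\hat\phi$ is an isometry of $C^\circ(\RR,\DDD)$}.

\begin{thm}[Bell]\label{main}
Let $(a,b)$ be admissible. Suppose that $a'$ exists and is bounded and
uniformly Lipschitz in space on each compact time interval. If $\phi$ has law
$\mu_A=\mu_A^{a,b}$, then $\hat\phi$ has law $\nu_A=\mu_A^{a^\nu,b^\nu}$, with
$a^\nu$ and $b^\nu$ as in \eqref{dual}.
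\end{thm}

The hypotheses make $(a^\nu,b^\nu)$ admissible. We write $Y^{s,y}$ for the
solution of \eqref{SDE} with these coefficients, started from $(s,y)$.

\section{Proof of Theorem \ref{main} using Reflection}\label{Proof}

Let $\phi\sim\mu_A$ and $\psi\sim\nu_A$. We compare $\hat\phi$ with $\psi$ over
a fixed time interval, first at one point and then at two. The Markov property
will give the rest.

\begin{prop}\label{onepoint}
For all $s<t$ and $x,y\in\RR$,
\[
\PP\big(X^{s,x}_t\le y\big)=\PP\big(Y^{-t,y}_{-s}\ge x\big).
\]
\end{prop}

\begin{proof}
Abbreviate the two variables to $X(x)$ and $Y(y)$. Suppose first that $a$ and
$b$ are smooth in both variables. Define $\Lambda$ and $\beta$ by
\[
\Lambda(r,z)=\int_0^z\frac{dw}{\sigma(r,w)},\qquad
\beta\big(r,\Lambda(r,z)\big)=\Big(\partial_r\Lambda+\frac{b-a'/4}{\sigma}\Big)(r,z).
\]
Each $\Lambda(r,\cdot)$ is an increasing bijection of $\RR$. The spatial
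derivative of $\beta$ at $(r,\Lambda(r,z))$ is continuous in $(r,z)$ and
periodic in $z$, so $\beta$ is Lipschitz in space, uniformly for $r\in[s,t]$.
By It\^o's formula, $\xi_r=\Lambda(r,X^{s,x}_r)$ satisfies
\[
\xi_r=\xi_s+\int_s^r\beta(q,\xi_q)\,dq+W_r-W_s,\qquad s\le r\le t.
\]
For the pair $(a^\nu,b^\nu)$ the functions $\Lambda$ and $\beta$ become
$\Lambda(-r,\cdot)$ and $-\beta(-r,\cdot)$, because $\partial_r\Lambda$ and
$b-a'/4$ both change sign. Drive $Y^{-t,y}$ by the Brownian motion
$(W_{-r}-W_t:-t\le r\le-s)$. It\^o's formula, in the filtration of this Brownian
motion, shows that $\zeta_r=\Lambda(r,Y^{-t,y}_{-r})$ satisfies
\[
\zeta_r=\zeta_t-\int_r^t\beta(q,\zeta_q)\,dq+W_r-W_t,\qquad s\le r\le t.
\]
Thus $\xi-\zeta$ is continuously differentiable and
$|\frac{d}{dr}(\xi-\zeta)|\le C|\xi-\zeta|$, so it vanishes either everywhere
or nowhere on $[s,t]$. Hence $\xi_t\le\zeta_t$ if and only if
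$\xi_s\le\zeta_s$. That is, almost surely, $X(x)\le y$ if and only if
$x\le Y(y)$.

In general, let $a_n$ and $b_n$ be standard mollifications of $a$ and $b$ on
$\RR^2$, with corresponding variables $X_n(x)$ and $Y_n(y)$. On $[s,t]$ the
functions $a_n$, $1/a_n$, $b_n$ and $a_n'$ are periodic, bounded and Lipschitz
in space, uniformly in $n$. They converge almost everywhere to $a$, $1/a$, $b$
and $a'$, and therefore uniformly in space at almost every time. By
\eqref{stable}, $X_n(x_n)\to X(x)$ and $Y_n(y_n)\to Y(y)$ in $L^2$ whenever
$x_n\to x$ and $y_n\to y$. Choose $\epsilon_n\to0$ so slowly that
$|X_n(x)-X(x)|$ and $|Y_n(y)-Y(y)|$ are at most $\epsilon_n$ with probability
tending to one. Then
\begin{align*}
\PP(X(x)\le y)&\le\liminf_n\PP\big(X_n(x)\le y+\epsilon_n\big)\\
&=\liminf_n\PP\big(Y_n(y+\epsilon_n)\ge x\big)\le\PP(Y(y)\ge x),
\end{align*}
where the last step holds because $[x,\infty)$ is closed. The opposite
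inequality follows in the same way from
$\PP(Y_n(y)\ge x-\epsilon_n)=\PP(X_n(x-\epsilon_n)\le y)$.
\end{proof}

\begin{prop}\label{twopoint}
For all $s<t$ and $y,y'\in\RR$, the pairs
\[
\big(\hat\phi^+_{-s,-t}(y),\hat\phi^+_{-s,-t}(y')\big)\quad\text{and}\quad
\big(\psi^+_{-s,-t}(y),\psi^+_{-s,-t}(y')\big)
\]
have the same law.
\end{prop}

\begin{proof}
Put $F=\phi^+_{ts}$ and $G=\psi^+_{-s,-t}$, and consider the events
\[
H(x,y)=\{F(x)\le y\},\qquad H^\nu(x,y)=\{G(y)\ge x\}.
\]
Both families decrease in $x$, increase in $y$, and are unchanged when the same
integer is added to $x$ and $y$. By Propositions \ref{structure} and
\ref{onepoint}, $H(x,y)$ and $H^\nu(x,y)$ have the same probability $p(x,y)$.
By \eqref{nojump} and \eqref{inverse}, $H(x,y)$ equals
$\{\hat\phi^+_{-s,-t}(y)\ge x\}$ up to a null set. So we must show, for all $x$
and $x'$, that
\[
\Delta(y,y')=\PP\big(H(x,y)\cap H(x',y')\big)-\PP\big(H^\nu(x,y)\cap H^\nu(x',y')\big)
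\]
vanishes identically.

After adding an integer to $x'$ and $y'$, we may assume that $x\le x'\le x+1$.
If $y'\le y$ then $H(x',y')\subseteq H(x,y)$. If $y'\ge y+1$ then
$H(x,y)=H(x+1,y+1)\subseteq H(x',y')$. The same inclusions hold for $H^\nu$, so
\begin{equation}\label{strip}
\Delta(y,y')=0\quad\text{unless}\quad 0<y'-y<1.
\end{equation}

Now suppose that $d=y'-y\in(0,1)$. By Proposition \ref{structure}, we may apply
Proposition \ref{reflection} to $(F(x),F(x'))$, with
\[
K(u,v)=\#\{k\in\ZZ:u\le y+k,\ v\le y'-k\}.
\]
This gives the following identity, in which all four series converge:
\begin{multline}\label{sums}
\sum_k\PP\big(H(x,y+k)\cap H(x',y'-k)\big)-\sum_k\PP\big(H(x,y'-k)\cap H(x',y+k)\big)\\
=\sum_kp(x,y+k)\,p(x',y'-k)-\sum_kp(x,y'-k)\,p(x',y+k).
\end{multline}
Next apply Proposition \ref{reflection} to $(G(y),G(y'))$, with
\[
K^\nu(u,v)=\#\{k\in\ZZ:u\ge x-k,\ v\ge x'+k\}.
\]
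The variable $K^\nu(G(y),G(y'))$ counts the $k$ for which
$H^\nu(x,y+k)\cap H^\nu(x',y'-k)$ occurs. After $k$ is replaced by $-k$, the
variable $K^\nu(G(y'),G(y))$ counts those for which
$H^\nu(x,y'-k)\cap H^\nu(x',y+k)$ occurs. So \eqref{sums} also holds with
$H^\nu$ in place of $H$, with the same right side. Subtracting,
\[
\sum_k\Delta(y+k,y'-k)=\sum_k\Delta(y'-k,y+k).
\]
The second argument of $\Delta$ minus the first is $d-2k$ on the left and
$2k-d$ on the right. It lies in $(0,1)$ only in the term $k=0$ on the left. By
\eqref{strip} every other term vanishes, and so $\Delta(y,y')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify \eqref{M1} and \eqref{M2} for $\hat\phi$, with coefficients
$(a^\nu,b^\nu)$. Let $\chi$ be either $\hat\phi$ or $\psi$, and let $Z^e$,
$\FFF_t$ and $\FFF^t$ now refer to $\chi$. In both cases $\FFF_t$ and $\FFF^t$
are independent by Proposition \ref{structure}, since time-reversal exchanges
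past and future. For $t<u$, let $Q_{ut}(z,z';\cdot)$ be the law of
$(\chi^+_{ut}(z),\chi^+_{ut}(z'))$. By Proposition \ref{twopoint} this kernel
is the same in both cases. Its first marginal is the law of $Y^{t,z}_u$, so
\eqref{nojump} applies to every $\chi_{ut}$.

Let $e=(s,x)$ and $s<t<u$. By \eqref{weak} and \eqref{nojump}, almost surely
\[
\chi^-_{ut}(Z^e_t)\le Z^e_u\le\chi^+_{ut}(Z^e_t).
\]
Since $Z^e_t$ is independent of $\chi_{ut}$, the outer terms are almost surely
equal, again by \eqref{nojump}. Thus $Z^e_u=\chi^+_{ut}(Z^e_t)$ almost surely,
and this is trivially true for $t=s$ too. It follows that, for $e'=(s',x')$ and
$s\vee s'\le t<u$,
\begin{equation}\label{markov}
\PP\big((Z^e_u,Z^{e'}_u)\in\cdot\,\big|\,\FFF_t\big)=Q_{ut}(Z^e_t,Z^{e'}_t;\cdot).
\end{equation}

Taking $e'=e$ shows that $Z^e$ is an $(\FFF_t)$-Markov process with the
transition function of $Y$. This gives \eqref{M1}, because
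\[
\EE\big(M^e_u-M^e_t\,\big|\,\FFF_t\big)
=\EE\Big(Y^{t,z}_u-z-\int_t^ub^\nu(r,Y^{t,z}_r)\,dr\Big)\Big|_{z=Z^e_t}=0.
\]
For general $e$ and $e'$, apply \eqref{markov} to the earlier path alone until
time $s\vee s'$, and to the pair afterwards. This determines the joint law of
the continuous paths $Z^e$ and $Z^{e'}$, which is therefore the same for
$\hat\phi$ as for $\psi$. Condition \eqref{M2} is a property of that joint law,
since the bracket is a limit in probability of sums of products of increments.
It holds for $\psi$, so it holds for $\hat\phi$. Hence $\hat\phi\sim\nu_A$.
\end{proof}

\end{document}
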